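\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\HFL}{\mathcal{HFL}}
\newcommand{\HFLhat}{\widehat{\mathit{HFL}}}
\newcommand{\Acol}{\mathcal{A}_n^{\mathrm{col}}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\zs}{\mathbf{z}}
\newcommand{\as}{\boldsymbol{\alpha}}
\newcommand{\bs}{\boldsymbol{\beta}}

\title{Annuli and colored knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhang's theorem that the $n$-colored knot Floer homology of any knot is its knot Floer homology tensored with the colored unknot algebra. The annuli between the strands of a cable force the colimit to be determined by its diagonal Alexander gradings. The diagonal is then identified by forgetting all strands but one. No surgery formula or bordered invariant is used.
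\end{abstract}

\maketitle

\section{Introduction}

The Floer homology of a highly twisted cable reflects that of its companion. Hedden \cite{Hed} showed this for cable knots, and Gorsky and Hom \cite{GH} computed the link Floer homology of sufficiently positive cable links of L-space knots. Alishahi, Gorsky and Liu \cite{AGL25} let the number of twists go to infinity and obtained a knot invariant, colored knot Floer homology, which they computed for L-space knots. Zhang \cite{Zha} recently extended their formula to all knots. The purpose of this note is to give a simpler proof of that result.

\subsection{Colored knot Floer homology}
Let $\F=\Z/2\Z$ and $R_n=\F[U_1,V_1,\dots,U_n,V_n]$. For a knot $K\subset S^3$, the cable $K_{n,mn}$ consists of $n$ parallel copies of $K$ with pairwise linking number $m$. Its full link Floer homology is an $R_n$-module. A $(-1)$-framed $2$-handle attached around the $n$ strands adds a full twist and induces a map $\phi_0$, recalled in Section~\ref{sec:floer}. The \emph{$n$-colored knot Floer homology} of \cite{AGL25} is
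\[
\Hn(K)=\varinjlim\left[\HFL(K_{n,0})\xrightarrow{\phi_0}\HFL(K_{n,n})\xrightarrow{\phi_0}\HFL(K_{n,2n})\to\cdots\right].
\]
It is a module over the \emph{colored unknot algebra}
\[
\Acol=R_n[\sfA]\Big/\Big(U_i=\sfA\prod_{j\ne i}V_j,\ \ 1\le i\le n\Big)\;=\;\F[\sfA,V_1,\dots,V_n].
\]
(The relations $U_iV_i=U_jV_j$ follow from the ones displayed.) We make $\Acol$ an $\F[U,V]$-algebra by $U\mapsto\sfA$ and $V\mapsto V_1\cdots V_n$.

\begin{theorem}[{\cite[Theorem 3]{Zha}}]\label{thm:main}
Let $K$ be a knot in $S^3$ and let $n\ge1$. Then
\[
\Hn(K)\cong\HFL(K)\otimes_{\F[U,V]}\Acol
\]
as $\Acol$-modules, and in particular as $R_n$-modules. The isomorphism preserves the Maslov and normalized Alexander gradings, where Alexander degree $t$ in $\HFL(K)$ is placed in degree $(t,\dots,t)$.
\end{theorem}

\subsection{The method and earlier work}
Zhang computes a bordered module for the cabling pattern, locates $\phi_0$ in the link surgery formula, and cancels summands in the colimit. That approach also describes the individual cables, which ours does not.

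Our proof compares two facts about a pair of strands $i\neq j$. The strands cobound an annulus, so after setting $V_j=0$ the variable $U_i$ acts bijectively on the Alexander degrees $s$ with $s_j>s_i$. On the other hand, $V_j$ divides $U_i$ in $\Acol$, so in the colimit the same action is nilpotent on homology. Hence the homology modulo $V_j$ vanishes in these degrees. It follows formally that $\Hn(K)$ is determined by its specialization at $V_2=\dots=V_n=1$. This specialization sees a single strand, on which a full twist has no effect.

The action of $\Acol$ exists for twist families of arbitrary links and is due to Alishahi, Gorsky and Liu \cite[Theorem 1.13]{AGL25}. For completeness we include a proof, by their method of reducing to torus links \cite{AGL23,AGL25}. As in \cite{Zha}, we form the colimit at the chain level. Annuli and the Thurston norm were used in the link Floer homology of $(n,mn)$-cables by Binns and Dey \cite{BD}, to prove detection results. The comparison described above, Proposition~\ref{prop:key}, is the new step.

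\subsection*{Outline}
Sections~\ref{sec:algebra} and~\ref{sec:floer} contain the algebra and the standard Floer theory that we need. Section~\ref{sec:twist} treats the full-twist maps of an arbitrary link. Section~\ref{sec:colimit} specializes to cables and proves Theorem~\ref{thm:main}.

\section{Algebraic background}\label{sec:algebra}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$ and let $\one=(1,\dots,1)$. A \emph{graded} module has an Alexander grading in $\Z^n$ and a Maslov grading in $\Z$. The variables $U_i$, $V_i$ and $\sfA$ have degrees $(-e_i,-2)$, $(e_i,0)$ and $(-\one,-2)$. We write $E_s$ for the part of $E$ in Alexander degree $s$. Directed colimits are exact, so they commute with quotients and with homology.

For a graded $R_n$-module $E$, put
\[
\overline E=E/(V_2-1,\dots,V_n-1)E .
\]
This is an $\F[U,V]$-module through $U_1$ and $V_1$. It keeps the Maslov grading and the first Alexander grading. With $P=V_2\cdots V_n$, its part in Alexander degree $t$ is
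\begin{equation}\label{eq:bar}
\overline E_t=\varinjlim\left[E_{(t,t,\dots,t)}\xrightarrow{P}E_{(t,t+1,\dots,t+1)}\xrightarrow{P}E_{(t,t+2,\dots,t+2)}\to\cdots\right].
\end{equation}
Indeed, neither side changes when $P$ is inverted, and once it is inverted we have $E=\bigoplus_tE_{t\one}\otimes_\F\F[V_2^{\pm1},\dots,V_n^{\pm1}]$. In particular $E\mapsto\overline E$ is exact, and so commutes with homology.

\begin{lem}\label{lem:diagonal}
Let $E$ be a graded $\Acol$-module. Suppose that $V_j\colon E_{s-e_j}\to E_s$ is bijective whenever $s_j>\min_i s_i$. Then $E\cong\overline E\otimes_{\F[U,V]}\Acol$ as graded $\Acol$-modules.
\end{lem}

\begin{proof}
Let $S$ be the set of $a\in\Z^n$ with $\min_ia_i=0$, and write $V^a=V_1^{a_1}\cdots V_n^{a_n}$. Applying the hypothesis one variable at a time shows that
\begin{equation}\label{eq:Va}
V^a\colon E_{t\one}\to E_{t\one+a}\quad\text{is bijective for all }t\in\Z,\ a\in S.
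\end{equation}
The diagonal $\Delta=\bigoplus_tE_{t\one}$ is an $\F[U,V]$-module through $\sfA$ and $V_1\cdots V_n$. The monomials $V^a$ with $a\in S$ form a basis of $\Acol$ over $\F[U,V]$, and each element of $\Z^n$ is uniquely of the form $t\one+a$. So by \eqref{eq:Va}, multiplication $\Delta\otimes_{\F[U,V]}\Acol\to E$ is an isomorphism.

By \eqref{eq:bar} and \eqref{eq:Va}, the projection $\Delta\to\overline E$ is bijective. It is $\F[U,V]$-linear, because $\sfA=\sfA P=U_1$ and $V_1\cdots V_n=V_1$ on $\overline E$.
\end{proof}

\section{Link Floer complexes and 2-handle maps}\label{sec:floer}

\subsection{Link Floer complexes}
Let $L=K_1\cup\dots\cup K_n\subset S^3$ be an oriented link, with basepoints $w_i,z_i$ on $K_i$. The complex $\CFL(L)$ is free and finitely generated over $R_n$, with $U_i$ and $V_i$ recording multiplicities at $w_i$ and $z_i$. Its homology is $\HFL(L)$. Setting all variables to zero and then taking homology gives $\HFLhat(L)$. We replace the symmetric Alexander grading $(A_1,\dots,A_n)$ by the normalized one,
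\[
s_i=A_i-\tfrac12\operatorname{lk}(K_i,L\setminus K_i)\in\Z .
\]
The Maslov grading is $\operatorname{gr}_{\ws}$, normalized so that the generator $1$ of the homology of the unlink $O_n$ has degree zero. We use three standard facts.

\begin{enumerate}
\item[(F1)] \emph{Forgetting components} (\cite[Sections 6--7]{OSlinks}, \cite[Section 3]{MO}). Setting $V_2=\dots=V_n=1$ erases $z_2,\dots,z_n$ and leaves a diagram of $K_1$ with $n-1$ free basepoints. Thus $H_*(\overline{\CFL(L)})\cong\HFL(K_1)$ as bigraded $\F[U,V]$-modules.

\item[(F2)] \emph{The Thurston norm bound} (\cite[Theorem 1.1]{OSnorm}). Suppose $L$ has no split unknotted component. Let $\mu_i$ be the meridians, let $x$ be the Thurston norm, and let $h\in H^1(S^3\setminus L)$. The gradings of any nonzero homogeneous class in $\HFLhat(L)$ satisfy
\[
2\Big|\sum_iA_i\,h(\mu_i)\Big|\le x(\mathrm{PD}[h])+\sum_i|h(\mu_i)| .
\]

\item[(F3)] \emph{Torus links} (\cite[Theorem 2]{GN}; see also \cite[Corollary 2.4]{AGL23}). For $p,r\ge1$, the torus link $T(p,rp)$ is an L-space link, so $\HFL(T(p,rp))$ is free of rank one over $\F[U_1V_1]$ in each Alexander degree. In particular, two nonzero classes with the same Alexander and Maslov degrees are equal.
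\end{enumerate}

\subsection{2-handle maps}
We use Zemke's maps for decorated link cobordisms. They are $R_n$-linear, invariant under diffeomorphism, and satisfy the composition law, also when the ends are empty or disconnected \cite[Theorems A and B]{ZemTQFT}.

Let $1\le p\le n$. Let $D$ be a disk which meets each of $K_1,\dots,K_p$ once positively and misses the other components, and put $M=\partial D$. Only $p=n$ and $p=1$ will be needed. Let $L_m$ be the result of inserting $m$ positive full twists along $D$. A $(-1)$-framed $2$-handle along $M$ gives a cobordism $W$ from $(S^3,L_m)$ to $(S^3,L_{m+1})$. Its surface consists of $n$ annuli, each with two vertical dividing arcs.

Let $[S^2]$ be the generator of $H_2(W)$ having intersection number $+1$ with each of the first $p$ annuli. Define $\frs_k$ by $\langle c_1(\frs_k),[S^2]\rangle=2k+1$, and let
\[
\phi_k=F_{W,\frs_k}\colon\HFL(L_m)\to\HFL(L_{m+1}).
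\]
These are the maps of \cite{AGL25}. They have the following properties.

\begin{enumerate}
\item[(F4)] \emph{Degrees and nonvanishing} (\cite{ZemGr}, \cite[Theorems 2.8 and 2.9]{AGL23}). The map $\phi_k$ is induced by a homogeneous chain map of Maslov degree $-k^2-k$. It raises $A_i$ by $\frac{p-1}2-k$ for $i\le p$ and preserves the other $A_i$, so its normalized Alexander degree is $-k(e_1+\dots+e_p)$. Since $b_1(W)=b_2^+(W)=0$, it becomes an isomorphism when all the variables are inverted.

\item[(F5)] \emph{The triangle formula} (\cite[Section 5]{ZemTQFT}). Choose a bouquet for $M$, that is, an arc from $M$ to the link, and an admissible Heegaard triple $(\Sigma,\as,\bs,\bs',\ws,\zs)$ subordinate to it. Then $\phi_k$ counts holomorphic triangles $\psi$ with $\frs_{\ws}(\psi)=\frs_k$ and with one corner at the top-degree intersection point $\Theta_{\beta,\beta'}$, weighted by $\prod_iU_i^{n_{w_i}(\psi)}V_i^{n_{z_i}(\psi)}$.
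\end{enumerate}

\section{The full-twist maps}\label{sec:twist}

\subsection{Local relations}
Part (a) of the next proposition is contained in \cite[Theorem 1.19]{AGL25}.

\begin{prop}\label{prop:local}
Let $L$ and $D$ be as above.
\begin{enumerate}
\item[(a)] If $p=n$, then $\phi_0\phi_1=\phi_1\phi_0$, and $U_i\phi_0=\big(\prod_{j\ne i}V_j\big)\phi_1$ for every $i$.
\item[(b)] If $p=1$, then $\phi_0$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Since $L$ is arbitrary, it suffices to consider maps with source $\HFL(L)$. Thicken $D$ to a ball $B$ meeting $L$ in $p$ parallel arcs. After sliding the decorations along $L$, by an isotopy supported away from $M$, each arc contains exactly one dividing point.

The composite $X_r$ of $r$ twisting cobordisms is a product over the complement of $B$. Let $N_r$ be the part lying over $B$, and add collars to the ends of $X_r$ so that $N_r$ is in the interior. The surface meets $N_r$ in $p$ disks, each with one dividing arc. As a cobordism from the empty set to $(S^3,T(p,rp))$, the piece $N_r$ is the birth of the unlink $O_p$, whose invariant is $1\in\HFL(O_p)$, followed by $r$ twisting cobordisms. The complement of $N_r$ is a punctured $[0,1]\times S^3$. Its unique $\mathrm{Spin}^c$ structure gives an $R_n$-linear map
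\[
G_r\colon\HFL(L)\otimes_{R_p}\HFL(T(p,rp))\to\HFL(L_r),
\]
and by the composition law
\begin{equation}\label{eq:local}
\phi_{k_r}\cdots\phi_{k_1}(y)=G_r\big(y\otimes\phi_{k_r}\cdots\phi_{k_1}(1)\big)\qquad\text{for }y\in\HFL(L).
\end{equation}

(a) By \eqref{eq:local}, it suffices to check each identity on $1\in\HFL(O_n)$. By (F4), the two sides are then nonzero classes of the same degrees in the homology of $T(n,2n)$ or $T(n,n)$. They agree by (F3).

(b) Here $T(1,1)$ is the unknot, and $\phi_0(1)=1$ by (F4). A single arc with a full twist is again the trivial tangle in $B$. Hence $X_1\setminus N_1$ and $X_0\setminus N_0$ are diffeomorphic as decorated cobordisms, where $X_0$ is the identity cobordism. Under the resulting identification of $L_1$ with $L$, we have $\phi_0(y)=G_1(y\otimes1)=G_0(y\otimes1)=y$.
\end{proof}

For $L_m=K_{n,mn}$, write $[y,m]\in\Hn(K)$ for the class of $y\in\HFL(L_m)$. By (F4), the colimit $\Hn(K)$ is graded. The first identity in (a) shows that $\sfA[y,m]=[\phi_1(y),m+1]$ is a well-defined $R_n$-linear operator. The second gives
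\begin{equation}\label{eq:A}
U_i=\sfA\prod_{j\ne i}V_j\quad\text{on }\Hn(K).
\end{equation}
This is the graded $\Acol$-module structure of \cite{AGL25}.

\subsection{Forgetting all strands but one}

\begin{prop}\label{prop:forget}
There is an isomorphism $\overline{\Hn(K)}\cong\HFL(K)$ of bigraded $\F[U,V]$-modules.
\end{prop}

\begin{proof}
The module $\overline{\Hn(K)}$ is the colimit of the modules $\overline{\HFL(K_{n,mn})}$ under the maps $\overline{\phi_0}$. Since specialization commutes with homology, the first term is $\HFL(K)$ by (F1). It remains to show that each $\overline{\phi_0}$ is an isomorphism.

Take a triple as in (F5), for a bouquet ending on $K_1$. For each $j\ge2$, replace $z_j$ by a point $z_j'$ next to $w_j$, in the same component of $\Sigma\setminus(\as\cup\bs\cup\bs')$. This leaves $K_1$, the framed knot $M$ and the bouquet unchanged. It replaces the two arcs of $K_j$, one in each handlebody, by short arcs from $w_j$ to $z_j'$. So the new triple is subordinate to the same bouquet, for the link $L'$ consisting of $K_1$ and $n-1$ small unknots split from $K_1\cup M$. Now $M$ bounds a disk that meets $L'$ in one point. By Proposition~\ref{prop:local}(b), the map $\phi_0'$ defined by the new triple is an isomorphism, and hence so is $\overline{\phi_0'}$.

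The two triples have the same curves and the same basepoints $\ws$. They therefore have the same admissibility conditions, holomorphic disks and triangles, point $\Theta_{\beta,\beta'}$, and map $\frs_{\ws}$. The weights differ only in the exponents of $V_2,\dots,V_n$. After these variables are set to $1$, the complexes and the triangle maps coincide. Thus $\overline{\phi_0}=\overline{\phi_0'}$.
\end{proof}

\section{The colored colimit of an arbitrary knot}\label{sec:colimit}

\subsection{Annuli between the strands}
The following lemma is the only place where we use that the strands are parallel.

\begin{lem}\label{lem:annulus}
For $m\ge1$, the complex $\CFL(K_{n,mn})$ is graded homotopy equivalent over $R_n$ to a free complex $C_m$ with a homogeneous basis whose Alexander degrees satisfy $|s_j-s_i|\le1$ for all $i,j$.
\end{lem}

\begin{proof}
By homogeneity, each matrix entry of the differential either equals $1$ or has no constant term. Cancel the entries equal to $1$ until none remain. The result is a free complex $C_m$ whose basis is a homogeneous basis of $\HFLhat(K_{n,mn})$.

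Let $i\ne j$. Identify a neighborhood of $K$ with $S^1\times D^2$ using the framing $m$, so that the cable is $S^1\times\{q_1,\dots,q_n\}$. Choose an arc $\gamma\subset D^2$ from $q_i$ to $q_j$ missing the other points. The annulus $S^1\times\gamma$ has oriented boundary $K_j-K_i$. Its dual class $h$ has $h(\mu_j)=1$ and $h(\mu_i)=-1$, vanishes on the other meridians, and has $x(\mathrm{PD}[h])=0$. No component is split, because the linking numbers equal $m\ne0$. So (F2) gives $|A_j-A_i|\le1$ on the basis. Finally $s_j-s_i=A_j-A_i$, since all the coordinates are shifted by $m(n-1)/2$.
\end{proof}

\subsection{Reduction to the diagonal}

\begin{prop}\label{prop:key}
If $s_j>s_i$, then $V_j\colon\Hn(K)_{s-e_j}\to\Hn(K)_s$ is bijective.
\end{prop}

\begin{proof}
Represent the maps $\phi_0$ by degree-preserving $R_n$-linear chain maps $C_m\to C_{m+1}$. Put
\[
C=\varinjlim_{m\ge1}C_m,\qquad Q=C/V_jC=\varinjlim_{m\ge1}C_m/V_jC_m .
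\]
Then $H_*(C)=\Hn(K)$. Multiplication by $V_j$ is injective on each $C_m$, hence on $C$, so there is a long exact sequence of $R_n$-modules whose Alexander-graded pieces are
\begin{equation}\label{eq:les}
H_*(Q)_s\longrightarrow\Hn(K)_{s-e_j}\xrightarrow{\ V_j\ }\Hn(K)_s\longrightarrow H_*(Q)_s .
\end{equation}
We show that $H_*(Q)_s=0$ by computing the action of $U_i^2$ in two ways.

First, $U_i$ is injective on $C_m/V_jC_m$. The only variables that raise the difference between the $j$th and $i$th Alexander gradings are $V_j$ and $U_i$. This difference is at most $1$ on the basis of $C_m$ by Lemma~\ref{lem:annulus}, and it is at least $2$ in degree $s-e_i$. Hence every element of $(C_m/V_jC_m)_{s-e_i}$ is divisible by $U_i$. Passing to the colimit, $U_i\colon Q_s\to Q_{s-e_i}$ is an isomorphism of complexes. The same holds with $s-e_i$ in place of $s$. Therefore $U_i^2$ is injective on $H_*(Q)_s$.

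Second, the long exact sequence gives a short exact sequence of $R_n$-modules
\[
0\to\Hn(K)/V_j\Hn(K)\to H_*(Q)\to\ker\big(V_j\colon\Hn(K)\to\Hn(K)\big)\to0 .
\]
By \eqref{eq:A}, $U_i$ acts on $\Hn(K)$ as a multiple of $V_j$ in the commutative ring $\Acol$. It therefore annihilates both outer terms, and $U_i^2$ annihilates $H_*(Q)$.

Thus $H_*(Q)_s=0$, and the proposition follows from \eqref{eq:les}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:key}, the graded $\Acol$-module $\Hn(K)$ satisfies the hypothesis of Lemma~\ref{lem:diagonal}. That lemma and Proposition~\ref{prop:forget} give isomorphisms of graded $\Acol$-modules
\[
\Hn(K)\cong\overline{\Hn(K)}\otimes_{\F[U,V]}\Acol\cong\HFL(K)\otimes_{\F[U,V]}\Acol .\qedhere
\]
\end{proof}

\end{document}
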